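\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lemma}{Contraction lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ee}{\mathfrak{e}}

\title{A short proof of propagation of chaos in neural fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Touboul's theorem on the mean-field limit of spatially extended neuronal networks with space-dependent delays. One deterministic contraction estimate solves the network, solves the limit equation and bounds the distance between the two solutions. Convexity then reduces the error to that of a network with one neuron per population, where it is the error of a sample mean. The argument needs no stochastic calculus, no distance between measures and no continuity in the space variable. It gives convergence for almost all locations of the populations, and a mean square error of order $1/P$ for $P$ populations of arbitrary sizes. This order is optimal.
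\end{abstract}

\section*{Introduction}

Cortical neurons are grouped in columns, which exchange signals after delays that depend on their positions. At the scale of many columns, the activity is traditionally described by the neural field equations of Wilson and Cowan \cite{WC} and Amari \cite{Amari}. Touboul \cite{T} derived a stochastic neural field equation from a network of $N$ noisy neurons, divided into $P$ randomly located populations of sizes $N_1,\dots,N_P$. His main theorem \cite[Theorem 3]{T} states that, for almost all locations, each neuron converges in law to the solution of a delayed McKean--Vlasov equation, and that the averaged mean square error is
\begin{equation}\label{eq:old}
O\Big(\ee(N)+\frac1P\Big),\qquad \ee(N)=\frac1P\sum_{\gamma=1}^P\frac1{N_\gamma}.
\end{equation}

The proof in \cite{T} follows the coupling method of Sznitman \cite{S}. It constructs the limit in a space of processes that are not measurable in the space variable. It then splits the error into five terms, treats the averaging within and between populations separately, and applies Gronwall's lemma. The almost sure statement is inferred from \eqref{eq:old}, although a bound in the mean gives it in general only along subsequences. The related paper \cite{T2} restricts its quenched statements accordingly. Mehri, Scheutzow, Stannat and Zangeneh \cite{MSSZ} avoid the measurability problem and allow monotone coefficients and jumps, but their convergence theorem assumes a form of uniform continuity in space and gives no rate. Quenched limits for diffusions on random graphs are studied in \cite{L}.

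The shortest proofs of mean-field limits that we know come from an observation of Tanaka \cite{Tanaka}. When the noise is additive, it can be treated as an input path, and the finite system is then the limit equation posed on a finite probability space. This idea was developed by Coghi, Deuschel, Friz and Maurelli \cite{CDFM} and, for network interactions, by Chaintron and Diez \cite{CD}. These are the works closest to ours. They deduce convergence from the continuity of the solution with respect to the law of the inputs. This calls for regularity in the location, which \cite{T} does not assume, and it measures the error by a distance between measures, which does not give \eqref{eq:old}.

We keep Tanaka's formulation, and instead insert the limit processes into the finite network as an approximate solution. A contraction bounds the distance to its fixed point by the residual, and here the residual is a centred average of a single function. The tools are classical: the location is made part of the state as in \cite{DH}, the weighted norm is Bielecki's \cite{B}, the convexity step is modelled on Hoeffding's treatment of $U$-statistics \cite[Section 5]{H}, and the maximal inequality is Doob's. Our contribution is to combine them so that the rate and the almost sure convergence come from one inequality.

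Section~\ref{sec:setting} describes the model. Section~\ref{sec:mf} proves the contraction estimate and the well-posedness of both equations, and Section~\ref{sec:chaos} proves the main theorem. Section~\ref{sec:example} shows that the rate is sharp, and Section~\ref{sec:disc} compares the argument with earlier ones. Our four numbered statements correspond to those with the same numbers in \cite{T}. No result of that paper is used.

\section{Mathematical setting}\label{sec:setting}

Fix a horizon $T>0$ and a maximal delay $\bar\tau\ge0$. Let $E=\mathbb R^d$, and let $\C=C([-\bar\tau,T],E)$ carry the supremum norm $\|\cdot\|$. We write $t^+=t\vee0$. The cortex is a compact set $\Gamma$ with a Borel probability measure $\lambda$. The model is given by an intrinsic drift $f(r,t,x)$, an interaction $b(r,r',x,y)$, a noise matrix $\sigma(r)$ and a delay $\tau(r,r')\in[0,\bar\tau]$. We assume that there is $K>0$ such that, for all values of the arguments:
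\begin{itemize}
\item[(A1)] $f,b,\sigma,\tau$ are Borel measurable and $\sigma$ is bounded;
\item[(A2)] $|f(r,t,x)-f(r,t,x')|\le K|x-x'|$ and\\ $|b(r,r',x,y)-b(r,r',x',y')|\le K(|x-x'|+|y-y'|)$;
\item[(A3)] $|f(r,t,0)|+|b(r,r',0,0)|\le K$.
\end{itemize}
These conditions hold in the setting of \cite{T}, under its hypotheses (H1)--(H5). They are weaker, since $b$ need not be bounded in $y$. As in \cite{T}, the initial segment at location $r$ has a law $\nu(r,\cdot)$ on $C([-\bar\tau,0],E)$ that is measurable in $r$, with $\iint\sup_t|\zeta_t|^2\,\nu(r,d\zeta)\lambda(dr)<\infty$.

The populations have i.i.d.\ locations $r_1,r_2,\dots$ of law $\lambda$. A neuron is a pair $j=(\gamma,k)$ of positive integers, and $p(j)=\gamma$ is its population. Neuron $j$ has an initial segment $\zeta^j$ of law $\nu(r_{p(j)},\cdot)$ and a standard Brownian motion $W^j$. Given the locations, all these processes are independent. We write $\E$ for the expectation given the locations and $\EE$ for the expectation over the locations.

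We collect the data of neuron $j$ in its \emph{input}
\[
U_j=(r_{p(j)},Z^j),\qquad Z^j_t=\zeta^j_{t\wedge0}+\sigma(r_{p(j)})W^j_{t^+}.
\]
Let $\kappa(r,\cdot)$ be the law of the path $Z^j$ when the location is $r$. This is a Markov kernel. Once the locations are averaged, every input has the law
\[
\bar\mu(dr,dz)=\lambda(dr)\,\kappa(r,dz),\qquad\text{and}\qquad \int\|z\|^2\,\bar\mu(dr,dz)<\infty .
\]

The network of size $N$ has $P=P(N)$ populations of deterministic sizes $N_\gamma=N_\gamma(N)\ge1$, which sum to $N$. Its set of neurons is $I_N=\{(\gamma,k):\gamma\le P,\ k\le N_\gamma\}$. The weights $w_j=1/(PN_{p(j)})$ form a probability on $I_N$. In integral form, the network equations are, for $i\in I_N$ and $t\in[-\bar\tau,T]$,
\begin{equation}\label{eq:net}
X^{i,N}_t=Z^i_t+\int_0^{t^+}\Big[f(r_{p(i)},s,X^{i,N}_s)+\sum_{j\in I_N}w_j\,b\big(r_{p(i)},r_{p(j)},X^{i,N}_s,X^{j,N}_{s-\tau(r_{p(i)},r_{p(j)})}\big)\Big]ds .
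\end{equation}

\begin{proposition}\label{prop:net}
The system \eqref{eq:net} has a unique continuous solution. This solution is adapted, and $\EE\E\|X^{i,N}\|^2<\infty$.
\end{proposition}

The proof is given in the next section. The \emph{neural field limit} of \cite{T} is the regime in which $P(N)\to\infty$ and $\ee(N)\to0$. We shall need only the first condition, which cannot be dropped (Section~\ref{sec:example}).

To state the limit equation, let $(Z(r))_{r\in\Gamma}$ be any family of paths such that $Z(r)$ has law $\kappa(r,\cdot)$. The equation is
\begin{equation}\label{eq:mf}
\bar X_t(r)=Z_t(r)+\int_0^{t^+}\Big[f(r,s,\bar X_s(r))+\int_\Gamma\int_\C b\big(r,r',\bar X_s(r),y_{s-\tau(r,r')}\big)\,m(r',dy)\lambda(dr')\Big]ds,
\end{equation}
where $m(r,\cdot)$ is the law of $\bar X(r)$. A \emph{solution} is a family of continuous processes such that $m$ is a Markov kernel, $\iint\|y\|\,m(r,dy)\lambda(dr)<\infty$, and \eqref{eq:mf} holds almost surely for each $r$. The joint law of the $Z(r)$ plays no role. In particular they may be independent, which is the spatially chaotic case of \cite{T}.

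\section{Analysis of the mean-field equation}\label{sec:mf}

Equations \eqref{eq:net} and \eqref{eq:mf} are instances of one deterministic problem. Let $(A,\mu)$ be a probability space of labels, and let $a\mapsto(r_a,z^a)\in\Gamma\times\C$ be measurable, with $\int\|z^a\|\,\mu(da)<\infty$. Let $\mathcal L$ be the set of measurable maps $x:a\mapsto x^a\in\C$ with $\int\|x^a\|\,\mu(da)<\infty$. Maps that agree almost everywhere are \emph{not} identified. For $x\in\mathcal L$, put
\[
(\Phi x)^a_t=z^a_t+\int_0^{t^+}\Big[f(r_a,s,x^a_s)+\int_A b\big(r_a,r_c,x^a_s,x^c_{s-\tau(r_a,r_c)}\big)\,\mu(dc)\Big]ds .
\]
By Fubini's theorem and (A1)--(A3), $\Phi$ maps $\mathcal L$ into itself, and $\|(\Phi0)^a\|\le\|z^a\|+KT$.

\begin{lemma}
The map $\Phi$ has a unique fixed point $x$ in $\mathcal L$. For every $y\in\mathcal L$ and every $a\in A$, we have $(\Phi^ny)^a\to x^a$ in $\C$ and
\begin{equation}\label{eq:res}
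\|x^a-y^a\|\le C_0\Big(\|(\Phi y-y)^a\|+\int_A\|(\Phi y-y)^c\|\,\mu(dc)\Big),\qquad C_0=2e^{8KT}.
\end{equation}
\end{lemma}

\begin{proof}
For a path $\xi\in\C$ and for $x\in\mathcal L$, set
\[
\|\xi\|_*=\sup_t e^{-8Kt^+}|\xi_t|,\qquad [x]_a=\|x^a\|_*+\int_A\|x^c\|_*\,\mu(dc).
\]
Let $x,y\in\mathcal L$. Since delays are nonnegative, (A2) shows that the integrands of $(\Phi x)^a$ and $(\Phi y)^a$ differ at time $s$ by at most $Ke^{8Ks}\big(2\|x^a-y^a\|_*+\int\|x^c-y^c\|_*\,\mu(dc)\big)$. Integration in $s$ gives
\[
\|(\Phi x-\Phi y)^a\|_*\le\frac14\|x^a-y^a\|_*+\frac18\int_A\|x^c-y^c\|_*\,\mu(dc).
\]
Adding to this inequality its integral in $a$, we obtain
\[
[\Phi x-\Phi y]_a\le\tfrac12[x-y]_a\qquad\text{for every }a\in A .
\]
Hence there is at most one fixed point, and $\sum_{n\ge0}[\Phi^{n+1}y-\Phi^ny]_a\le2[\Phi y-y]_a$. So $\Phi^ny$ converges, at every $a$ and in $L^1(\mu)$, to some $x\in\mathcal L$. This limit is a fixed point and satisfies $[x-y]_a\le2[\Phi y-y]_a$. Since $\|\cdot\|_*\le\|\cdot\|\le e^{8KT}\|\cdot\|_*$, this proves \eqref{eq:res}.
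\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:net}]
For each outcome, \eqref{eq:net} is the equation $\Phi x=x$ for $A=I_N$, $\mu=(w_j)$ and the inputs $U_j$. The iterates $\Phi^n0$ are adapted, so their limit is adapted. Square integrability follows from \eqref{eq:res} with $y=0$.
\end{proof}

Now take $A=\Gamma\times\C$, $\mu=\bar\mu$ and $(r_a,z^a)=a$, and call the fixed point $\bar x:\Gamma\times\C\to\C$. This is a deterministic Borel map. By \eqref{eq:res} with $y=0$,
\begin{equation}\label{eq:growth}
\|\bar x(r,z)\|\le C_0\Big(\|z\|+\int\|z'\|\,\bar\mu(dr',dz')+2KT\Big).
\end{equation}

\begin{theorem}\label{thm:mf}
The mean-field equation \eqref{eq:mf} has the solution $\bar X(r)=\bar x(r,Z(r))$. It is adapted, and $\iint\|y\|^2\,m(r,dy)\lambda(dr)<\infty$. Any other solution agrees with it almost surely, for each $r$.
\end{theorem}

\begin{proof}
The law $m(r,\cdot)$ of $\bar x(r,Z(r))$ is the image of $\kappa(r,\cdot)$ under $\bar x(r,\cdot)$. So $m$ is a kernel, and the identity $\Phi\bar x=\bar x$ at the point $(r,Z(r))$ is \eqref{eq:mf}. The moment bound follows from \eqref{eq:growth}. The value $\bar x_t(r,z)$ depends on $z$ only up to time $t$, because this is true of each iterate $\Phi^n0$.

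Let $Y$ be any solution, with kernel $m'$. Let $F(r,s,x)$ be the bracket in \eqref{eq:mf}, with $m'$ in place of $m$ and $x$ in place of $\bar X_s(r)$. It is Borel, uniformly Lipschitz in $x$ and bounded at $x=0$. The ordinary integral equation $y_t=z_t+\int_0^{t^+}F(r,s,y_s)\,ds$ therefore has a unique solution $y(r,z)$, and $y\in\mathcal L$ (apply the lemma with $f=F$ and $b=0$). Thus $Y(r)=y(r,Z(r))$ almost surely, and $m'(r,\cdot)$ is the image of $\kappa(r,\cdot)$ under $y(r,\cdot)$. Substituting this in $F$ gives $\Phi y=y$, so $y=\bar x$.
\end{proof}

\section{Limit in law and propagation of chaos}\label{sec:chaos}

To each neuron $j$ we attach the process
\[
\bar X^j=\bar x(U_j).
\]
By Theorem~\ref{thm:mf}, this is the mean-field solution at $r_{p(j)}$ driven by the initial segment and the Brownian motion of neuron $j$, so it is the coupled process of \cite{T}. It does not depend on $N$. Given the locations, the $\bar X^j$ are independent, with laws $m(r_{p(j)},\cdot)$.

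\begin{theorem}\label{thm:main}
Assume \textup{(A1)--(A3)}. There is a constant $C$, depending only on $K$, $T$ and $\int\|z\|^2d\bar\mu$, such that for every neuron $i$ and every $n\ge1$,
\begin{equation}\label{eq:main}
\EE\Big[\sup_{N:\ i\in I_N,\ P(N)\ge n}\E\|X^{i,N}-\bar X^i\|^2\Big]\le\frac Cn ,
\end{equation}
where an empty supremum is $0$. In particular:
\begin{itemize}
\item[\textup{(i)}] Whenever $i\in I_N$,
\[
\EE\,\E\Big[\sup_{-\bar\tau\le t\le T}|X^{i,N}_t-\bar X^i_t|^2\Big]\le\frac C{P(N)}\le C\Big(\ee(N)+\frac1{P(N)}\Big).
\]
\item[\textup{(ii)}] Suppose that $P(N)\to\infty$ and that $i\in I_N$ for all large $N$. Then, for almost all locations, $\E\|X^{i,N}-\bar X^i\|^2\to0$, and the law of $X^{i,N}$ converges weakly on $\C$ to $m(r_{p(i)},\cdot)$.
\end{itemize}
\end{theorem}

We use one textbook fact. If $\xi_1,\xi_2,\dots$ are i.i.d., centred and square integrable in $\mathbb R^d$, their sample means form a backward martingale, and Doob's $L^2$ inequality \cite[Sections 4.4 and 4.7]{D} gives
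\begin{equation}\label{eq:doob}
\mathbf E\sup_{k\ge q}\Big|\frac{\xi_1+\dots+\xi_k}k\Big|^2\le\frac4q\,\mathbf E|\xi_1|^2,\qquad q\ge1.
\end{equation}

\begin{proof}
\emph{Step 1: the residual.} For $u=(r,z)$, $v=(r',z')$ and $s\in[0,T]$, let
\[
B_s(u,v)=b\big(r,r',\bar x_s(u),\bar x_{s-\tau(r,r')}(v)\big),\qquad h_s(u,v)=B_s(u,v)-\int B_s(u,v')\,\bar\mu(dv').
\]
Then $\int h_s(u,v)\,\bar\mu(dv)=0$. By (A2), (A3) and \eqref{eq:growth}, we have $|h_s(u,v)|\le g(u)+g(v)$, where $g(r,z)$ is a constant multiple of $1+\|z\|$. Put $G=\int g^2d\bar\mu<\infty$.

Apply the map $\Phi$ of the network to $y=(\bar X^j)_{j\in I_N}$, and subtract the equation satisfied by $\bar x$. The input and the term $f$ cancel. Since the weights sum to one, what remains is
\[
(\Phi y-y)^j_t=\int_0^{t^+}\rho_j(s)\,ds,\qquad \rho_j(s)=\sum_{l\in I_N}w_l\,h_s(U_j,U_l).
\]
With $R_j=\int_0^T|\rho_j(s)|^2ds$, inequality \eqref{eq:res} and the Cauchy--Schwarz inequality give
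\begin{equation}\label{eq:path}
\|X^{i,N}-\bar X^i\|^2\le2C_0^2T\Big(R_i+\sum_{j\in I_N}w_jR_j\Big).
\end{equation}

\emph{Step 2: one neuron per population.} Let $V_\gamma=U_{(\gamma,1)}$ be the input of the first neuron of population $\gamma$. For $P\ge\beta$, let
\[
S_{\beta,P}(s)=\frac1P\sum_{\gamma\le P,\ \gamma\ne\beta}h_s(V_\beta,V_\gamma).
\]
Fix $j\in I_N$ with $p(j)=\beta$, and let $P=P(N)$. The contribution of the other populations to $\rho_j(s)$ is the arithmetic mean of
\[
\frac1P\sum_{\gamma\le P,\ \gamma\ne\beta}h_s(U_j,U_{l_\gamma})
\]
over all ways of choosing one neuron $l_\gamma\in I_N$ in each population $\gamma\ne\beta$. Given the locations, each of these sums has the law of $S_{\beta,P}(s)$. The contribution of population $\beta$ is $1/P$ times a mean of terms $h_s(U_j,U_l)$, each with $\E|h_s(U_j,U_l)|^2\le4\E g(V_\beta)^2$. By convexity of the square,
\begin{equation}\label{eq:convex}
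\E|\rho_j(s)|^2\le2\,\E|S_{\beta,P}(s)|^2+\frac8{P^2}\,\E g(V_\beta)^2 .
\end{equation}
The population sizes no longer appear.

\emph{Step 3: sample means.} For $q\ge\beta$, define the following function of the locations:
\[
D_{\beta,q}=\int_0^T\E\Big[2\sup_{P\ge q}|S_{\beta,P}(s)|^2+\frac8{q^2}\,g(V_\beta)^2\Big]ds .
\]
By \eqref{eq:convex}, $\E R_j\le D_{\beta,q}$ whenever $p(j)=\beta$ and $P(N)\ge q$.

Under $\EE\E$ the $V_\gamma$ are i.i.d.\ with law $\bar\mu$. So, conditionally on $V_\beta$, the variables $h_s(V_\beta,V_\gamma)$, $\gamma\ne\beta$, are i.i.d.\ and centred. Their unconditional second moment is at most $4G$. We have $S_{1,1}=0$. For $P\ge q\vee2$, the quantity $|S_{\beta,P}(s)|$ is at most the norm of the mean of the first $P-1$ of these variables, and $P-1\ge q/2$. Hence \eqref{eq:doob} yields $\EE\E\sup_{P\ge q}|S_{\beta,P}(s)|^2\le32G/q$, and
\begin{equation}\label{eq:D}
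\EE D_{\beta,q}\le\frac{72\,TG}q .
\end{equation}

Let $\alpha=p(i)$, and consider a network that contains $i$ and has $P\ge n$ populations. Each population $\beta\le P$ has total weight $1/P$, and $P\ge\beta\vee n$. So \eqref{eq:path} gives
\[
\E\|X^{i,N}-\bar X^i\|^2\le2C_0^2T\Big(D_{\alpha,\alpha\vee n}+\sum_{\beta\ge1}\frac{D_{\beta,\beta\vee n}}{\beta\vee n}\Big).
\]
The right-hand side does not depend on $N$. By \eqref{eq:D} and $\sum_{\beta\ge1}(\beta\vee n)^{-2}\le2/n$, its expectation is at most $432\,C_0^2T^2G/n$. This proves \eqref{eq:main}.

Taking $n=P(N)$ gives (i). The supremum in \eqref{eq:main} is nonincreasing in $n$ and its expectation tends to $0$, so it tends to $0$ for almost all locations. This gives (ii).
\end{proof}

\begin{remark}
Doob's inequality serves only for (ii). For (i), the variance of a sum of independent terms gives $\EE\E|S_{\beta,P}(s)|^2\le4G/P$, and the rate follows at once from \eqref{eq:path} and \eqref{eq:convex}.
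\end{remark}

\begin{corollary}\label{cor:chaos}
Suppose that $P(N)\to\infty$, and let $i_1,\dots,i_l$ be distinct neurons that belong to $I_N$ for all large $N$. For almost all locations, the law of $(X^{i_1,N},\dots,X^{i_l,N})$ converges weakly on $\C^l$ to $m(r_{p(i_1)},\cdot)\otimes\dots\otimes m(r_{p(i_l)},\cdot)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}(ii), $\sum_{k=1}^l\E\|X^{i_k,N}-\bar X^{i_k}\|^2\to0$ for almost all locations. Given the locations, $(\bar X^{i_1},\dots,\bar X^{i_l})$ has the stated product law.
\end{proof}

\section{The estimate in action}\label{sec:example}

Take $d=1$, $\Gamma=[-1,1]$ with $\lambda$ uniform, $f=0$, $\sigma=1$, $b(r,r',x,y)=r'$, no delay and zero initial data. This model satisfies all the hypotheses of \cite{T}. Whatever the population sizes,
\[
\bar X^i_t=W^i_t,\qquad X^{i,N}_t=W^i_t+\frac tP\sum_{\gamma=1}^Pr_\gamma,\qquad \EE\E\|X^{i,N}-\bar X^i\|^2=\frac{T^2}{3P}.
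\]
So the order $1/P$ cannot be improved. Moreover, if $P$ stays fixed while the populations grow, then $\ee(N)\to0$, but $X^{i,N}_T$ keeps a mean that is almost surely nonzero. The condition $P(N)\to\infty$ is therefore necessary for convergence in law.

For populations of equal size, balancing the two terms of \eqref{eq:old} leads to $P\sim\sqrt N$ and to a mean square error of order $N^{-1/2}$, which is conjectured in \cite{T} to be optimal. The example confirms this order when $P\sim\sqrt N$. Theorem~\ref{thm:main} shows, however, that a larger $P$ does better. Equal populations with $P\sim N/\log N$ are still in the neural field regime, and their error is $O(\log N/N)$.

\section{Discussion}\label{sec:disc}

The proof is short for three reasons.

First, the coupling method uses one argument to construct the limit and a second, based on Gronwall's lemma, to compare it with the network. The estimate \eqref{eq:res} does both, and it also supplies the moment bounds. Because it holds at every label, it controls a given neuron without exchangeability and without a maximum over neurons. Because the limit is a Borel function of the input, no special space of processes is needed.

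Second, the stability estimates of \cite{CDFM,CD} go through a distance between the empirical law of the inputs and its limit. Here the empirical law is tested only against the function $h$. The location never has to be moved, so measurability in $r$ is enough, and the rate does not depend on the dimension.

Third, the two averaging effects of \cite{T} are treated as one. Enlarging the populations does not worsen the bound \eqref{eq:convex}, so the term $\ee(N)$ disappears. What remains is a sequence of sample means, for which one maximal inequality gives both the rate and the almost sure convergence.

The argument relies on additive noise and globally Lipschitz coefficients, as does the theorem it proves. It does not cover the state-dependent noise or the FitzHugh--Nagumo drift discussed in the appendices of \cite{T}. For those models we refer to \cite{MSSZ}.

\end{document}
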